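\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bDelta}{\overline{\Delta}}
\newcommand{\wh}{\widetilde{\mathfrak{h}}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
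\newtheorem{corr}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Meromorphic continuation of quantum affine traces]{Traces of intertwiners for quantum affine algebras:\\ meromorphic continuation and the $q$-KZB heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normalized traces $F^{V_1, \ldots, V_n}(z_1, \ldots, z_n; \lambda, \omega, \mu, k)$ of Etingof-Schiffmann-Varchenko and Sun are formal series solving four systems of difference equations. We prove that they converge for every affine type and all finite-dimensional $V_1, \ldots, V_n$. In Sun's setting $|q| < 1$, we show that they extend meromorphically to all $z, \lambda, \mu$ and the whole range $|q^{-2\omega}| < 1$, $|q^{-2k}| < 1$. The continuation comes from a fifth equation, the $q$-KZB heat equation, which we prove in the same generality.
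\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This work concerns the normalized traces of intertwiners for quantum affine algebras introduced by Etingof-Schiffmann-Varchenko in \cite{ESV}. By \cite{ESV, Sun2}, these traces satisfy the Macdonald-Ruijsenaars and $q$-KZB equations, their duals, and a symmetry identity. Both papers treat the traces as formal series. Convergence in some region was conjectured in \cite[Section 4, Remark 1]{ESV}, and a $q$-KZB heat equation was predicted in \cite[Section 1]{EV2}. To our knowledge, convergence has been proved only for the three-dimensional representation of $U_q(\widehat{\mathfrak{sl}}_2)$, by Sun in \cite{Sun1}.

We prove both statements in general. We also show that the traces of \cite{Sun2} are meromorphic for all values of the two modular parameters in the punctured unit disc. The rest of this introduction states the results and compares them with earlier work.

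\subsection{Trace functions} \label{sec:intro-tr}

Let $U$ be a quantum affine algebra, untwisted or twisted, with $|q| \neq 1$ and the coproduct of \cite{Sun2}. Our conventions are given in Section \ref{sec:qa}. We write $\lambda, \mu, \rho$ for the affine weights denoted $(\lambda, \omega)$, $(\mu, k)$, $\widetilde{\rho}$ in \cite{Sun2}. For $\beta$ in the root lattice, set
\[
x^\beta := q^{-2(\lambda, \beta)}, \qquad y^\beta := q^{-2(\mu, \beta)}, \qquad p := x^\delta, \qquad s := y^\delta,
\]
so that $p = q^{-2\omega}$ and $s = q^{-2k}$. We use the coordinates $x_i := x^{\alpha_i}$ and $y_i := y^{\alpha_i}$ for $0 \leq i \leq r$, and define
\[
\cX := \{x \in (\CC^\times)^{r+1} \mid |x^\delta| < 1\}.
\]

Let $V_1, \ldots, V_n$ be finite-dimensional modules, and let $V := V_1(z_1) \otimes \cdots \otimes V_n(z_n)$. For $v \in V[0]$ and generic $\mu$, let $\Phi^v: M_{\mu - \rho} \to M_{\mu - \rho} \widehat{\otimes} V$ be the intertwiner with highest term $v$. Let $x^\dep$ act by $x^\beta$ on the weight space of a Verma module lying $\beta$ below the highest weight, and let $\chi(x) := \Tr(x^\dep)$. Define $f = f^V \in \End(V[0])[[x, y]]$ and $\cQ \in \End(V[0])[[x]]$ by
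\[
f(x, y) v := \chi(x)^{-1} \Tr|_{M_{\mu - \rho}}\Big(\Phi^v x^\dep\Big) \qquad \text{ and } \qquad \cQ(x) := f(x, 0).
\]
The function $q^{2(\lambda, \mu)} f$ is the single-step trace of \cite[Section 5.1]{Sun2} at $\mu - \rho$, multiplied by the Weyl denominator. The normalized trace $F^{V_1, \ldots, V_n}$ is obtained from it by multiplying by fusion operators and their contractions; see Section \ref{sec:norm}.

\subsection{Convergence and meromorphic continuation}

Let $\Gamma$ be the set of non-zero $\beta$ in the positive cone of the root lattice whose finite part is a weight of $V$, and define
\[
D^\pm(x) := \prod_{\beta \in \Gamma} \Big(1 - q^{\pm(\beta, \beta)} x^\beta\Big).
\]
Our main result holds under the standing assumption $|q| < 1$ of \cite{Sun2}.

\begin{theorem}[Meromorphic continuation] \label{thm:mero}
If $|q| < 1$, then $F^{V_1, \ldots, V_n}$ converges on a non-empty open set. It extends to a meromorphic function of all $z \in (\CC^\times)^n$ and all $\lambda, \mu$ with $|p| < 1$ and $|s| < 1$.

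More precisely, write $f(x, y) = \cQ(x) g(x, y)$. There are holomorphic functions $\nu_0(w, z)$ and $\nu(w, z)$ on $\{|w| < 1\} \times (\CC^\times)^n$, equal to $1$ at $w = 0$, such that
\[
D^-(x)\, \nu_0(p, z)\, \cQ(x) \qquad \text{ and } \qquad D^+(x) D^+(y) \prod_{\substack{a, b \geq 1\\ \gcd(a, b) = 1}} \nu(p^a s^b, z) \cdot g(x, y)
\]
extend holomorphically to $\cX \times (\CC^\times)^n$ and $\cX \times \cX \times (\CC^\times)^n$, respectively.
\end{theorem}

The first step of the proof does not require $|q| < 1$. This matters because the conventions of \cite{ESV} correspond to $|q| > 1$ in ours.

\begin{theorem}[Convergence] \label{thm:conv}
Let $|q| \neq 1$, and let $Z \subset (\CC^\times)^n$ be open, connected, and relatively compact. Then $f$ converges near $x = y = 0$ for $z \in Z$. For some $C > 0$, it extends meromorphically to
\[
\{(x, y) \in \cX \times \cX \mid \log|p| \log|s| > C\} \times Z.
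\]
Moreover, $F^{V_1, \ldots, V_n}$ converges on a non-empty open set.
\end{theorem}

\subsection{The $q$-KZB heat equation}

Define the heat operator on power series in a third set of variables $\xi$ by
\[
\cH\Big[\sum_\beta c_\beta\, \xi^\beta\Big] := \sum_\beta q^{(\beta, \beta)} x^\beta y^\beta c_\beta.
\]

\begin{theorem}[$q$-KZB heat equation] \label{thm:heat}
For $|q| \neq 1$, we have in $\End(V[0])[[x, y]]$ that
\[
f(x, y) = \cH\Big[f(x, \xi) f(\xi, y)\Big].
\]
\end{theorem}

For $|q| < 1$, the operator $\cH$ is an integral against a theta function with $\xi^\delta = ps$; see (\ref{eq:int-heat}). The equation therefore expresses the trace with modular parameters $(p, s)$ through the traces with parameters $(p, ps)$ and $(ps, s)$. Iterating it carries any $(p, s)$ into the region of Theorem \ref{thm:conv}, and this proves Theorem \ref{thm:mero}. As an application, Corollary \ref{corr:kzb} shows that the two properties of the trace underlying the dual $q$-KZB equation hold for the meromorphic functions.

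\begin{remark}
For $|q| > 1$ we obtain only the region of Theorem \ref{thm:conv}, because the theta function above diverges. We do not address the convergence of the infinite sums defining the Macdonald-Ruijsenaars operators.
\end{remark}

\subsection{Relation to earlier work}

The heat equation and the pattern $(p, ps)$, $(ps, s)$ were found by Felder-Varchenko \cite{FV} for their $\mathfrak{sl}_2$ hypergeometric integrals, and they proved it in special cases. We do not identify the traces with those integrals. For finite-type quantum groups the equation is due to Etingof-Varchenko \cite{EV2}, following Etingof-Kirillov \cite{EK}. From these papers we take the idea of studying the double braiding on a tensor product of two highest weight modules. Their proofs use finite-dimensional modules and integration over a torus, whereas we use partial traces over Verma modules.

Proposition \ref{prop:ptr} is a form of the computation of the element $\mathbb{G}$ in \cite{EV1} and \cite[Section 6]{Sun2}, and it is analogous to the modified dimensions of \cite{GPT}. The recursions of Section \ref{sec:formula} are versions of the ABRR equation \cite{ABRR} and of the cyclic trace argument of \cite{EV1}. Lemma \ref{lem:torus} is a variant of a result in the appendix of \cite{Rai}.

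There is related work in type $A$ on the non-stationary Ruijsenaars function, which is defined by an explicit sum over partitions. Convergence in a certain domain was proved in \cite{LNS}, and a difference equation is studied in \cite{DK}. A rank one identity of heat type was conjectured and proved to first order in \cite{Sha}.

\subsection{Organization of the paper}

Section \ref{sec:qa} fixes conventions. In Section \ref{sec:formula}, we express the trace through two recursions. In Section \ref{sec:conv}, we estimate their solutions and prove Theorem \ref{thm:conv}. Section \ref{sec:heat} proves Theorem \ref{thm:heat}, and Section \ref{sec:mero} proves Theorem \ref{thm:mero}.

\section{Quantum affine algebras and $\cR$-matrices} \label{sec:qa}

In this section we collect the standard facts that we use, including the convergence of $\cR$-matrices.

\subsection{Root data}

Let $\alpha_0, \ldots, \alpha_r \in \wh^*$ be the simple roots of an affine Kac-Moody algebra, with $(\alpha_i, \alpha_j) \in \ZZ$. Write $\beta^2 := (\beta, \beta)$, and fix $\rho$ with $2(\rho, \alpha_i) = \alpha_i^2$. Let $L$ be the root lattice, $L_+$ its positive cone, and $\bar{L} := \bigoplus_{i \geq 1} \ZZ\alpha_i$. We write $\gamma \leq \beta$ if $\beta - \gamma \in L_+$, and $|\beta|$ for the height of $\beta$.

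Choose the node $0$ so that $\delta - \alpha_0 \in \bar{L}$. Each $\beta \in L$ is then uniquely $\bar\beta + (\deg \beta)\delta$ with $\bar\beta \in \bar{L}$. We have $\beta^2 = \bar\beta^2$, and the form is positive definite on $\bar{L}$. Fix a value of $\log q$.

\subsection{The algebra and its pairing}

The algebra $U$ is generated by $E_i$, $F_i$, and $K_\beta$ for $\beta \in L$. Put $K_i := K_{\alpha_i}$. The coproduct is
\[
\Delta(E_i) = E_i \otimes 1 + K_i \otimes E_i, \qquad \Delta(F_i) = F_i \otimes K_i^{-1} + 1 \otimes F_i, \qquad \Delta(K_\beta) = K_\beta \otimes K_\beta.
\]
Modules are graded by weights, and intertwiners preserve weights. The operator $q^\Omega$ acts on a tensor product of vectors of weights $\gamma, \gamma'$ by $q^{(\gamma, \gamma')}$. Let $U^\pm$ be generated by the $E_i$ and by the $F_i$, respectively, and let $U^\pm_\beta$ be the part of weight $\pm\beta$. Let $\bDelta := \Ad(q^{-\Omega}) \circ \Delta^{21}$, so that $\bDelta(F_i) = F_i \otimes K_i + 1 \otimes F_i$.

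We use the Drinfeld pairing in the conventions of \cite[Chapters 6 and 7]{Jan}; see \cite{Lus, Dam} for the affine case. It is non-degenerate on $U^-_\beta \times U^+_\beta$ and satisfies
\begin{equation} \label{eq:pair}
\langle uu', e\rangle = \langle u \otimes u', \Delta(e)\rangle, \qquad \langle u, ee'\rangle = \langle \Delta(u), e' \otimes e\rangle, \qquad \langle uK_\beta, eK_\gamma\rangle = q^{-(\beta, \gamma)}\langle u, e\rangle.
\end{equation}
For $u \in U^-$ and $e \in U^+$, the commutators with generators are
\begin{align}
[E_i, u] &= K_i u' - u'' K_i^{-1}, &\text{where } \langle u', \cdot\,\rangle &= -\langle u, E_i\, \cdot\,\rangle, & \langle u'', \cdot\,\rangle &= -\langle u, \cdot\, E_i\rangle, \label{eq:comm1}\\
[e, F_i] &= e' K_i - K_i^{-1} e'', &\text{where } \langle\, \cdot, e'\rangle &= -\langle\, \cdot\, F_i, e\rangle, & \langle\, \cdot, e''\rangle &= -\langle F_i\, \cdot, e\rangle. \label{eq:comm2}
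\end{align}

Let $\Theta = \sum_\beta \Theta_\beta = \sum_a u_a \otimes e_a$ be the canonical element of the pairing, with $\Theta_\beta \in U^-_\beta \otimes U^+_\beta$. Then $\Theta q^{-\Omega}$ is the flipped universal $\cR$-matrix $\cR^{21}$, and we have
\begin{gather}
\Delta(F_i)\Theta = \Theta \bDelta(F_i), \label{eq:theta-int}\\
(\Delta \otimes 1)\Theta = \sum_{a, b} u_a \otimes u_b K_{-\wt e_a} \otimes e_b e_a, \qquad (\bDelta \otimes 1)(q^{-\Omega}\Theta) = (q^{-\Omega}\Theta)^{13}(q^{-\Omega}\Theta)^{23}. \label{eq:theta-cop}
\end{gather}

\subsection{Finite-dimensional modules}

Finite-dimensional modules are of type $1$ and are graded by weights in $\mathbb{R} \otimes \bar{L}$. The module $V(z)$ is obtained from $V$ by rescaling $E_0$ and $F_0$ by $z$ and $z^{-1}$. In tensor products with Verma modules, we replace $V$ by its loop module, whose weight spaces are $V[\beta] := V[\bar\beta]$. For finite-dimensional $V$ and $W$, put
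\[
\Theta_{VW}(\zeta) := \sum_\beta \Theta_\beta|_{V \otimes W}\, \zeta^{\deg \beta}.
\]
The following result is due to Kazhdan-Soibelman \cite{KS}. We recall the argument by crossing symmetry from \cite{EM}, since it covers all our cases.

\begin{prop} \label{prop:ks}
The series $\Theta_{VW}(\zeta)$ converges near $0$ and extends meromorphically to $\CC$.
\end{prop}
\begin{proof}
Put $R_{VW}(\zeta) := \Theta_{VW}(\zeta)q^{-\Omega}$. Since $(1 \otimes S)\cR^{21} = (\cR^{21})^{-1}$, we have $R_{VW^*} = (R_{VW}^{-1})^{t_2}$, where $t_2$ is transposition in the second factor. Since $S^2 = \Ad(q^{-2\rho})$, the series $R_{VW^{**}}(\zeta)$ is conjugate to $R_{VW}(q^{-2(\rho, \delta)}\zeta)$ by a constant matrix. Hence $R = R_{VW}$ satisfies $R(\kappa\zeta) = \phi(R(\zeta))$, where $\kappa = q^{\pm 2(\rho, \delta)}$ is chosen with $|\kappa| > 1$ and $\phi$ is a rational map. The map $\phi$ is regular at $R(0)$, because $R(0)$ and its partial transpose are triangular and invertible.

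Take $m$ large, and consider holomorphic functions close to $R(0)$ on a small disc with the same $m$-jet as $R$. By the Schwarz lemma, $Y(\zeta) \mapsto \phi(Y(\zeta/\kappa))$ is a contraction on this set. Its fixed point is $R$, since for large $m$ the equation determines a formal solution from its $m$-jet. The same equation continues $R$ to $\CC$.
\end{proof}

For $V = V_1(z_1) \otimes \cdots \otimes V_n(z_n)$, the operator $\Theta_{VV}(\zeta)$ is a product of the $\Theta_{V_iV_j}(\zeta z_j/z_i)$ and constant diagonal matrices. We may therefore fix an entire function $E_*$ with $E_*(0) = 1$ such that $E(\zeta, z)\Theta_{VV}(\zeta)$ is holomorphic on $\CC \times (\CC^\times)^n$, where
\begin{equation} \label{eq:e-def}
E(\zeta, z) := \prod_{i, j} E_*(\zeta z_j/z_i). \qquad \text{We set} \qquad \nu_0(w, z) := \prod_{a \geq 1} E(w^a, z).
\end{equation}

\section{A formula for the trace function} \label{sec:formula}

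In this section we write $f$ as a functional depending on $x$ applied to a vector depending on $y$. We identify Verma modules with $U^-$, and we put $B_\beta := U^-_\beta \otimes V[\beta]$.

\subsection{The singular vector}

Write $\Phi^v(1) = \bj(y) = \sum_\beta \bj_\beta$ with $\bj_\beta \in B_\beta$ and $\bj_0 = 1 \otimes v$. Define
\[
\bar\bj(y) := \sum_\beta \bar\bj_\beta, \qquad \bar\bj_\beta := q^{\beta^2} y^\beta \bj_\beta, \qquad b_\beta(y) := \frac{q^{\beta^2} y^\beta}{1 - q^{\beta^2} y^\beta}.
\]
For $e \in U^+$, let $\bj[e] \in V$ be the result of pairing the first factor of $\bj$ with $e$. We use Sweedler notation.

\begin{lemma} \label{lem:sing}
We have $\bj[e] = y^{\wt e^{(2)}} e^{(1)} \bj[e^{(2)}]$. Equivalently, $\bj = \Theta \bar\bj$, so that for $\beta > 0$ we have
\begin{equation} \label{eq:j-rec}
\bar\bj_\beta = b_\beta(y) \sum_{\gamma < \beta} \Theta_{\beta - \gamma}\, \bar\bj_\gamma.
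\end{equation}
\end{lemma}
\begin{proof}
Let $\Lambda = \mu - \rho$ and $e \in U^+_\beta$. Pair the equation $\Delta(E_i)\bj = 0$ with $e$ and apply (\ref{eq:comm1}) to obtain
\[
-q^{(\alpha_i, \Lambda - \beta)} \bj[E_ie] + q^{-(\alpha_i, \Lambda)} \bj[eE_i] + q^{(\alpha_i, \Lambda - \beta)} E_i \bj[e] = 0.
\]
This says that $\bj[E_ie] = E_i\bj[e] + y_iK_i\bj[eE_i]$. Induction on the length of $e$ gives
\[
\bj[e\tilde{e}] = y^{\wt e^{(2)}} e^{(1)} \bj[\tilde{e}e^{(2)}],
\]
and we take $\tilde{e} = 1$. If $e^{(2)}$ has weight $\gamma$, then $e^{(1)} \in U^+K_\gamma$, and $K_\gamma$ acts on $\bj[e^{(2)}]$ by $q^{\gamma^2}$. By (\ref{eq:pair}), the right side is therefore the pairing of $\Theta\bar\bj$ with $e$.
\end{proof}

In particular, $\bj_\beta$ is a rational function of $y$ which is regular at $y = 0$.

\subsection{The trace functionals}

For $b \in U^- \otimes V$ and $u \in U^-$, write $bu$ for right multiplication in the first factor.

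\begin{lemma} \label{lem:func}
There is a unique linear map $T_x: \bigoplus_\beta B_\beta \to V[0][[x]]$ with $T_x(1 \otimes v) = v$ and
\begin{equation} \label{eq:t-rel}
T_x(bF_i) = x_i T_x(\Delta(F_i)b) \qquad \text{ for all $b \in U^- \otimes V$ of weight $\alpha_i$}.
\end{equation}
It maps $B_\beta$ into $x^\beta V[0][[x]]$, and $f(x, y)v = T_x(\bj(y))$. Any linear map to a $\CC[[x]]$-module which satisfies (\ref{eq:t-rel}) is the composition of $T_x$ with its restriction to $B_0$.

Replacing $\Delta$ by $\bDelta$ gives a map $\bar{T}_x$ with the same properties, apart from the formula for $f$.
\end{lemma}
\begin{proof}
Define $\Phi_b: U^- \to U^- \otimes V$ by $\Phi_b(u) := \Delta(u)b$, and let $T_x(b) := \chi(x)^{-1}\Tr|_{U^-}(\Phi_b\, x^\dep)$. The diagonal terms of $\Phi_{1 \otimes v}$ are $u \mapsto u \otimes v$, so $T_x(1 \otimes v) = v$. If $r_i$ denotes right multiplication by $F_i$, then $\Phi_{bF_i} = r_i\Phi_b$ and $\Phi_{\Delta(F_i)b} = \Phi_b r_i$. Cyclicity of the trace gives (\ref{eq:t-rel}). The formula for $f$ holds because $\Phi^v = \Phi_\bj$.

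Iterating (\ref{eq:t-rel}) gives, for $u \otimes w \in B_\beta$,
\begin{equation} \label{eq:t-rec}
T_x(u \otimes w) = x^\beta T_x(u^{(1)} \otimes u^{(2)}w).
\end{equation}
The term $u \otimes K_{-\beta}$ of $\Delta(u)$ contributes $q^{-\beta^2}x^\beta T_x(u \otimes w)$, and all other terms involve $B_\gamma$ with $\gamma < \beta$. This proves the remaining claims by induction. The same proof applies to $\bDelta$, with $q^{\beta^2}$ in place of $q^{-\beta^2}$.
\end{proof}

\begin{prop} \label{prop:fact}
We have $f(x, y) = \cQ(x)g(x, y)$, where
\[
\cQ(x)v = T_x(\Theta(1 \otimes v)) \qquad \text{ and } \qquad g(x, y)v = \bar{T}_x(\bar\bj(y)).
\]
In particular, $g(x, 0) = 1$ and $f(0, y) = 1$.
\end{prop}
\begin{proof}
Since $\bar\bj(0) = 1 \otimes v$, Lemma \ref{lem:sing} gives the formula for $\cQ$. Left multiplication by $\Theta$ commutes with right multiplication by $F_i$. By (\ref{eq:theta-int}), the map $T_x \circ \Theta$ therefore satisfies (\ref{eq:t-rel}) for $\bDelta$. Lemma \ref{lem:func} gives $T_x \circ \Theta = \cQ(x)\bar{T}_x$, and we apply this to $\bar\bj(y)$.
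\end{proof}

\section{Convergence} \label{sec:conv}

In this section we prove Theorem \ref{thm:conv} by estimating $g$, $\cQ$, and the normalization factors in turn. Put $N := \dim V$, so that $\Gamma$ has at most $N$ elements of each degree.

We will use the following bound. If $x$ lies in a bounded subset of $\CC^{r+1}$ and $|p| \leq p_0$ with $p_0 > 0$, then
\begin{equation} \label{eq:x-bound}
|x^\beta| \leq \mathrm{const} \cdot p_0^{\deg\beta} \qquad \text{ for $\beta \in \Gamma$}.
\end{equation}
It holds because there is an $n_0$ with $\bar\beta + n_0\delta \in L_+$ for all $\beta \in \Gamma$.

\subsection{The estimate for $g$}

\begin{prop} \label{prop:g-conv}
For $Z$ as in Theorem \ref{thm:conv}, there is $C > 0$ such that $D^+(x)D^+(y)g(x, y)$ is the Taylor series of a holomorphic function on
\[
\{x, y \in \CC^{r+1} \mid |p| < 1,\ |s| < 1,\ \log|p|\log|s| > C\} \times Z.
\]
Here we use the convention $\log 0 = -\infty$.
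\end{prop}
\begin{proof}
Solving (\ref{eq:j-rec}) and the $\bDelta$-version of (\ref{eq:t-rec}) gives
\begin{equation} \label{eq:chain}
g(x, y) = 1 + \sum_{\boldsymbol{\beta}, \boldsymbol{\gamma}} \prod_{j = 1}^m q^{-\beta_j^2} b_{\beta_j}(x) \prod_{j = 1}^l b_{\gamma_j}(y) \cdot G_{\boldsymbol{\beta}\boldsymbol{\gamma}}.
\end{equation}
The sum is over pairs of chains $\beta_1 < \cdots < \beta_m$ and $\gamma_1 < \cdots < \gamma_l$ in $\Gamma$ with $\beta_m = \gamma_l$. To obtain $G_{\boldsymbol{\beta}\boldsymbol{\gamma}}$, take
\begin{equation} \label{eq:grid}
(\bDelta^{(m)} \otimes 1)\Big(\Theta_{\gamma_l - \gamma_{l-1}} \cdots \Theta_{\gamma_2 - \gamma_1}\Theta_{\gamma_1}\Big),
\end{equation}
where $\bDelta^{(m)}$ is the iterated coproduct with $m$ factors. Extract the component whose first $m$ factors have weights $-\beta_1, \beta_1 - \beta_2, \ldots, \beta_{m-1} - \beta_m$. Then multiply all $m + 1$ factors in $\End(V)$.

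Give $V$ a Hermitian norm with orthogonal weight spaces. By Proposition \ref{prop:ks}, we may choose $0 < \zeta_0 \leq 1$ and $A \geq 1$ such that $\Theta_{VV}(\zeta)$ is holomorphic and
\[
\|q^\Omega\|\, \|q^{-\Omega}\Theta_{VV}(\zeta)\| \leq A \qquad \text{ for $|\zeta| \leq \zeta_0$ and $z \in Z$}.
\]
By (\ref{eq:theta-cop}), the operator $\sum_\gamma (\bDelta^{(m)} \otimes 1)(\Theta_\gamma)\zeta^{\deg\gamma}$ on $V^{\otimes(m+1)}$ has norm at most $A^m$ for these $\zeta$. Extracting a homogeneous component is an average over a compact torus, so $(\bDelta^{(m)} \otimes 1)\Theta_\gamma$ has norm at most $A^m\zeta_0^{-\deg\gamma}$.

Hence (\ref{eq:grid}) and each of its homogeneous components have norm at most $A^{ml}\zeta_0^{-\deg\beta_m}$. The matrix entries of $G_{\boldsymbol{\beta}\boldsymbol{\gamma}}$ are thus bounded by $N^mA^{ml}\zeta_0^{-\deg\beta_m}$.

Put $d := \sum_j \deg\beta_j$ and $d' := \sum_j \deg\gamma_j$. Since $\beta_m = \gamma_l$, we have $\deg\beta_m \leq \sqrt{dd'}$. Since $\deg\beta_j \geq j/N - 1$, we have $d \geq m^2/(2N) - m$, and so $m \leq 2N + \sqrt{2Nd}$. Together with the same bound for $l$, this gives
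\[
ml \leq 2N(m + l) + 2N\sqrt{dd'}.
\]
The entries of $G_{\boldsymbol{\beta}\boldsymbol{\gamma}}$ are therefore at most $C_1^{m + l}\exp(c\sqrt{dd'})$, where $c := 2N\log A - \log\zeta_0$ and $C_1$ is a constant.

Take $C > c^2$. Each point of the stated region has a bounded neighborhood on which $|p| \leq p_0 < 1$ and $|s| \leq s_0 < 1$ with $\log p_0 \log s_0 > C$. The inequality of arithmetic and geometric means gives
\[
\exp(c\sqrt{dd'}) \leq p_0^{-d/2}s_0^{-d'/2}.
\]
Multiplication by $D^+(x)D^+(y)$ clears the denominators in (\ref{eq:chain}), because the elements of a chain are distinct. By (\ref{eq:x-bound}), each resulting term is bounded by a fixed constant times
\[
\prod_j C_2\, p_0^{\deg\beta_j/2} \prod_j C_2\, s_0^{\deg\gamma_j/2}.
\]
A chain is determined by its underlying set. The sum of these bounds is thus at most
\[
\prod_{\beta \in \Gamma} \Big(1 + C_2\, p_0^{\deg\beta/2}\Big)\Big(1 + C_2\, s_0^{\deg\beta/2}\Big) < \infty. \qedhere
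\]
\end{proof}

\subsection{Linear recursions}

The series $\cQ$ and the fusion operators depend on only one weight, and they satisfy recursions of the following form.

Let $\cE = \bigoplus_{\tau \in \bar{L}} \cE_\tau$ be finite-dimensional. Let $\sA(\zeta, z)$ be an $\End(\cE)$-valued function such that $E(\zeta, z)\sA(\zeta, z)$ is holomorphic on $\CC \times (\CC^\times)^n$, with $E$ as in (\ref{eq:e-def}). Let $\sA_{\beta\gamma}: \cE_{\bar\gamma} \to \cE_{\bar\beta}$ be the corresponding block of the coefficient of $\zeta^{\deg\beta - \deg\gamma}$ in $\sA$. Assume that $\sA_{\beta\gamma} = 0$ unless $\gamma \leq \beta$, and that $\sA_{\beta\beta}$ is diagonalizable and independent of $z$.

\begin{lemma} \label{lem:lin}
Suppose that $Y_\beta \in \cE_{\bar\beta}[[x]]$ for $\beta \in L_+$, that $Y_0$ is constant, and that
\[
Y_\beta = x^\beta \sum_{0 \leq \gamma \leq \beta} \sA_{\beta\gamma}Y_\gamma \qquad \text{ for all $\beta \in L_+$}.
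\]
Then $\sum_\beta Y_\beta$ converges for small $x$, locally uniformly in $z$. Its product with
\[
\nu_0(p, z)\prod_{\beta > 0}\prod_c(1 - cx^\beta),
\]
where $c$ runs over the distinct eigenvalues of $\sA_{\beta\beta}$, extends holomorphically to $\cX \times (\CC^\times)^n$.
\end{lemma}
\begin{proof}
Put $Y(\zeta) := \sum_\beta Y_\beta\zeta^{\deg\beta}$, and solve the recursion as a sum over chains $0 < \beta_1 < \cdots < \beta_m$. Locally in $z$, we have $\|\sA_{\beta\gamma}\| \leq A\zeta_0^{\deg\gamma - \deg\beta}$ for some $A$ and $\zeta_0$. After multiplication by $\prod(1 - cx^\beta)$, the term of a chain is bounded by a constant times
\[
(|\zeta|/\zeta_0)^{\deg\beta_m}\prod_j C_2\, p_0^{\deg\beta_j}.
\]
As in Proposition \ref{prop:g-conv}, the sum converges when $p_0 < 1$ and $|\zeta|p_0^{1/2} \leq \zeta_0$. This includes $\zeta = 1$ when $p_0$ is small.

The recursion also reads $Y(\zeta) = \bar{x}\,\sA(p\zeta, z)Y(p\zeta)$, where $\bar{x}$ acts on $\cE_\tau$ by $x^\tau$. Iterating this equation expresses $Y(1)$ through $Y(p^M)$ for any $M$, which gives the continuation.
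\end{proof}

\begin{corr} \label{corr:q}
The series $\cQ(x)$ converges for small $x$, and $D^-(x)\nu_0(p, z)\cQ(x)$ extends holomorphically to $\cX \times (\CC^\times)^n$.
\end{corr}
\begin{proof}
Let $\cE_\tau := \Hom(V[\tau], V[0]) \otimes \End(V)$, and put
\[
Y_\beta := \sum_{\wt e_a = \beta} T_x(u_a \otimes \cdot\,) \otimes e_a.
\]
By (\ref{eq:t-rec}) and (\ref{eq:theta-cop}), these elements satisfy the recursion of Lemma \ref{lem:lin} with
\[
\sA_{\beta\gamma}(Y' \otimes Y'') = q^{-(\beta, \gamma)} \sum_{\wt e_b = \beta - \gamma} Y'u_b \otimes e_bY''.
\]
The entries of $\sA$ are constant multiples of entries of $\Theta_{VV}(\zeta)$, and $\sA_{\beta\beta} = q^{-\beta^2}$. Composing the two factors of $\sum_\beta Y_\beta$ gives $\cQ(x)$.
\end{proof}

\subsection{Normalization factors and the proof of Theorem \ref{thm:conv}} \label{sec:norm}

The claims about $f$ follow from Propositions \ref{prop:fact} and \ref{prop:g-conv} and Corollary \ref{corr:q}.

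By \cite[Corollary 4.7, Lemma 5.1, and (5.3)]{Sun2}, the function $F^{V_1, \ldots, V_n}$ is obtained from $q^{2(\lambda, \mu)}f$ by multiplying by two kinds of operators, their transposes, and their inverses. Each is taken at $\lambda$ or $\mu$, shifted by finite weights.
\begin{itemize}
\item[(a)] The first kind is the fusion operator $\cR^{21}\cL$ on $V_i(z_i) \otimes (V_{i+1}(z_{i+1}) \otimes \cdots \otimes V_n(z_n))$.
\item[(b)] The second kind is $\mathbb{Q} = m_{21}(1 \otimes S)\cL$ on $W = V_i^*$. This is a contraction of the evaluation of $\cL$ on $W \otimes W^*$.
\end{itemize}
Here $\cL$ is the renormalized fusion operator. By \cite[Proposition 4.4]{Sun2}, its component $\cL_\beta$ with first factor of weight $-\beta$ satisfies
\[
\cL_\beta = y^\beta(\cR^{21}\cL\, q^\Omega)_\beta, \qquad \cL_0 = q^\Omega.
\]
On a tensor product of finite-dimensional modules, this is a recursion as in Lemma \ref{lem:lin}, for a suitable $E_*$. Its diagonal blocks are $Y \mapsto q^{-\Omega}Yq^\Omega$. Hence $\cL$ converges for small $y$ and is meromorphic on $\cX \times (\CC^\times)^n$.

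By Proposition \ref{prop:ks}, the factor $\cR^{21}$ in (a) converges when the ratios $z_{j+1}/z_j$ are small, and it is meromorphic in $z$. The operators in (a) and (b) have invertible leading terms, so their inverses are also meromorphic.

We conclude that $F^{V_1, \ldots, V_n}$ converges when first the ratios $z_{j+1}/z_j$ and then $x, y$ are sufficiently small. Moreover, it is meromorphic wherever $f$ is. \qed

\section{The $q$-KZB heat equation} \label{sec:heat}

In this section we prove Theorem \ref{thm:heat} by computing a partial trace on a tensor product of two Verma modules in two ways. We first set up a field over which these partial traces converge.

\subsection{Large weights}

Let $\KK := \CC((t))$ with the $t$-adic absolute value, and let $\eps := |t| < 1$. Fix $a_i \in \CC^\times$, and let $\lambda$ be a symbol with $q^{(\lambda, \alpha_i)} = a_it^{-1}$. Then $x_i = a_i^{-2}t^2$. An identity in $\CC[[x]]$ holds if it holds under all such substitutions.

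We call the elements of $\lambda + \wh^*$ \emph{large weights}. For large $\Lambda$, the Verma module $M_\Lambda = U^- \otimes \KK$ has highest weight vector $1$, and we write $1^*$ for the dual functional. Below, $W$ denotes a tensor product of Verma modules with weights in $\wh^*$.

Spaces obtained from complex vector spaces by extension of scalars carry the supremum norm. Complex linear maps have norm at most $1$, and injective ones are isometries.

\begin{lemma} \label{lem:large}
Let $\Lambda$ and $\Lambda'$ be large weights.
\begin{itemize}
\item[(a)] For $m \in M_\Lambda[\Lambda - \beta]$ with $\beta > 0$, we have $\|m\| = \eps\max_i\|E_im\|$. In particular, $M_\Lambda$ is irreducible.

\item[(b)] For $w \in W[\gamma]$, let $\sigma^w: M_{\Lambda + \gamma} \to W \otimes M_\Lambda$ be the intertwiner with $(1 \otimes 1^*)\sigma^w(1) = w$. These maps give an isometric isomorphism
\[
\bigoplus_\gamma W[\gamma] \otimes M_{\Lambda + \gamma} \to W \otimes M_\Lambda
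\]
which is congruent to the identity of $W \otimes U^-$ modulo $t$.

\item[(c)] For an intertwiner $\pi: W \otimes M_\Lambda \to M_{\Lambda'}$, $\beta \in L_+$, and $w \in W[\Lambda' - \Lambda - \beta]$, we have
\[
\|\pi(w \otimes 1)\| \leq \eps^{|\beta|}\|\pi\|\|w\|.
\]
\end{itemize}
\end{lemma}
\begin{proof}
By (\ref{eq:comm1}), $E_i$ acts by $u \mapsto t^{-1}(c_iu' + O(t^2))$, where $c_i \in \CC^\times$ depends on the weight space. The maps $u \mapsto u'$ have no common kernel on $U^-_\beta$, by non-degeneracy of the pairing. This gives (a).

Irreducibility of $M_\Lambda$ gives the existence and uniqueness of $\sigma^w$. Let $\sigma_\beta$ be the component of $\sigma^w(1)$ in $W \otimes M_\Lambda[\Lambda - \beta]$. Then $(K_i \otimes E_i)\sigma_\beta = -(E_i \otimes 1)\sigma_{\beta - \alpha_i}$, so (a) gives $\|\sigma_\beta\| \leq \eps^{|\beta|}\|w\|$. Since $\Delta(F_i) = 1 \otimes F_i + O(t)$, we obtain (b).

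Finally, (c) follows by iterating (a) in $M_{\Lambda'}$ and using $E_i\pi(w \otimes 1) = \pi(E_iw \otimes 1)$.
\end{proof}

\subsection{Partial traces}

For $Z: W \otimes M_\Lambda \to W \otimes M_{\Lambda'}$, define
\[
\ptr_W(Z) := \sum_\gamma q^{2(\rho, \gamma)}\Tr|_{W[\gamma]}(Z).
\]

\begin{lemma} \label{lem:ptr}
Let $\pi: W \otimes M_\Lambda \to M_{\Lambda''}$ and $\sigma: M_{\Lambda''} \to W \otimes M_{\Lambda'}$ be intertwiners, where all three weights are large. Then $\ptr_W(\sigma\pi)$ converges on every vector to an intertwiner $M_\Lambda \to M_{\Lambda'}$. It is therefore a scalar if $\Lambda = \Lambda'$, and zero otherwise.
\end{lemma}
\begin{proof}
We have $\pi(w \otimes F_im) = F_i\pi(w \otimes m) - \pi(F_iw \otimes K_i^{-1}m)$. By Lemma \ref{lem:large}(c) and induction on the depth of $m$, it follows that $\pi(w \otimes m) \to 0$ as the depth of a unit vector $w$ tends to infinity. Since $\sigma$ is bounded, the partial trace of $Z := \sigma\pi$ converges, as do the partial traces below.

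Let $X$ be $E_iK_i^{-1}$ or $F_i$. It has weight $\pm\alpha_i$, and $\Delta(X) = X \otimes K_i^{-1} + 1 \otimes X$. Since $Z$ commutes with $\Delta(X)$, we have
\[
[\ptr_W(Z), X] = K_i^{-1}\ptr_W((X \otimes 1)Z) - \ptr_W(Z(X \otimes 1))K_i^{-1}.
\]
By cyclicity, the second partial trace on the right is $q^{\mp\alpha_i^2}$ times the first. The first has weight $\pm\alpha_i$, so the two terms cancel.
\end{proof}

For $A \in \wh^*$, let $P_\beta$ be the projection of $M_A \otimes M_\Lambda$ onto its $M_{\Lambda + A - \beta}$-isotypic part. For an endomorphism $Z$ of this module, let $Z_\beta$ be its action on the corresponding multiplicity space. Define $\eta(\Lambda, A) := \ptr_{M_A}(P_0)$. By Lemma \ref{lem:large}, we have $\eta(\Lambda, A) = q^{2(\rho, A)}(1 + O(t))$.

\begin{prop} \label{prop:ptr}
We have $\ptr_{M_A}(ZP_\beta) = \eta(\Lambda, A - \beta)\Tr(Z_\beta)$.
\end{prop}
\begin{proof}
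Put $H(W; \Lambda, \Lambda') := \Hom_U(M_{\Lambda'}, W \otimes M_\Lambda)$. Composition identifies its dual with $\Hom_U(W \otimes M_\Lambda, M_{\Lambda'})$. We may therefore define an operator $G$ on it by the equality of scalars
\[
\pi \circ G\sigma = \ptr_W(\sigma\pi).
\]
We must show that $G = \eta(\Lambda, A - \beta)$ on $H(M_A; \Lambda, \Lambda + A - \beta)$. We use two properties of $G$.

First, $G$ commutes with the maps induced by intertwiners $W \to W'$, by cyclicity of the trace on weight spaces.

Second, composition of intertwiners gives a decomposition
\begin{equation} \label{eq:h-dec}
H(W_2 \otimes W_1; \Lambda, \Lambda') = \bigoplus_\kappa H(W_2; \kappa, \Lambda') \otimes H(W_1; \Lambda, \kappa),
\end{equation}
and $G$ acts on each summand by $G \otimes G$. Indeed, for $\sigma = (1 \otimes \sigma_1)\sigma_2$ and $\pi = \pi_2(1 \otimes \pi_1)$, we have
\[
\ptr_{W_2 \otimes W_1}(\sigma\pi) = \ptr_{W_1}\Big(\sigma_1\ptr_{W_2}(\sigma_2\pi_2)\pi_1\Big).
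\]
The double sum may be iterated because its terms tend to zero by Lemma \ref{lem:large}(c). By Lemma \ref{lem:ptr}, the inner partial trace is a scalar, and it vanishes unless the intermediate weights of $\sigma$ and $\pi$ agree.

Now take $W_1 = M_A$ and $W_2 = M_{A'}$, with $M_{A'}$ irreducible. For each $w \in M_A[A - \beta]$, there is a singular vector $\tilde{w} \in W_2 \otimes W_1$ of weight $A + A' - \beta$ with $(1^* \otimes 1)\tilde{w} = w$. It defines a map $M_{A + A' - \beta} \to W_2 \otimes W_1$. By the first property, $\sigma^{\tilde{w}}$ is an eigenvector of $G$ with eigenvalue $\eta(\Lambda, A + A' - \beta)$.

By Lemma \ref{lem:large}(b), the decomposition (\ref{eq:h-dec}) agrees modulo $t$ with the decomposition of $W_2 \otimes W_1$ by the weights of its factors. The component of $\sigma^{\tilde{w}}$ with $\kappa = \Lambda + A - \beta$ is therefore $\sigma^1 \otimes \sigma^{w + O(t)}$. These components span that summand as $w$ varies.

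By the second property, $G$ acts on $H(M_A; \Lambda, \Lambda + A - \beta)$ by the scalar
\[
\eta(\Lambda, A + A' - \beta)/\eta(\Lambda + A - \beta, A').
\]
This scalar depends on $A$ and $\beta$ only through $A - \beta$. Replacing $(A, \beta)$ by $(A - \beta, 0)$ shows that it equals $\eta(\Lambda, A - \beta)$.
\end{proof}

\subsection{The double braiding}

From now on, let $\Lambda := \lambda - \rho$ and $A := \mu - \rho$. The inverse of the double braiding on $M_A \otimes M_\Lambda$, normalized to fix $1 \otimes 1$, is
\[
\cB := q^{-2(A, \Lambda)}\, q^\Omega(\Theta^{21})^{-1}q^\Omega\,\Theta^{-1}.
\]
The normalization makes $\cB$ well defined over $\KK$. By \cite[Section 5]{Dri}, the inverse double braiding acts on a summand $M_{\Lambda'}$ by $q^{c(\Lambda') - c(A) - c(\Lambda)}$, where $c(\Lambda) := (\Lambda, \Lambda + 2\rho)$. Hence
\begin{equation} \label{eq:b-eig}
\cB P_\beta = q^{\beta^2 + 2(\rho, \beta)}x^\beta y^\beta P_\beta.
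\end{equation}
Write $\Theta^{-1} = \sum_a \tilde{u}_a \otimes \tilde{e}_a$, with $\tilde{e}_a$ of weight $\beta_a$. For $w \in M_A[A - \gamma]$, direct evaluation gives
\begin{equation} \label{eq:b-val}
q^{2(\rho, A - \gamma)}\cB(w \otimes 1) = q^{2(\rho, A)}x^\gamma\sum_a q^{(\beta_a, \Lambda)}K_{-\beta_a}\tilde{e}_aw \otimes \tilde{u}_a.
\end{equation}

\begin{prop} \label{prop:hopf}
Let $Z$ be an endomorphism of $M_A \otimes M_\Lambda$ such that $(1 \otimes 1^*)Z$ is bounded. Then
\[
\langle 1^*, \ptr_{M_A}(Z\cB)1\rangle = q^{2(\rho, A)}\chi(x)\,\cH\Big[\chi(\xi)^{-1}\sum_\beta\Tr(Z_\beta)\xi^\beta\Big].
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:large} and (\ref{eq:b-eig}), the contribution of $Z\cB P_\beta$ to the trace over $M_A[A - \gamma]$ vanishes unless $\beta \leq \gamma$. In that case it is $O(t^{2|\beta| + |\gamma - \beta|})$. We may therefore sum over $\gamma$ first. Put $\tilde\eta(A) := q^{-2(\rho, A)}\eta(\Lambda, A)$. Proposition \ref{prop:ptr} gives
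\begin{equation} \label{eq:hopf-sum}
\langle 1^*, \ptr_{M_A}(Z\cB)1\rangle = q^{2(\rho, A)}\sum_\beta q^{\beta^2}x^\beta y^\beta\,\tilde\eta(A - \beta)\Tr(Z_\beta).
\end{equation}

For $Z = 1$, the left side is $q^{2(\rho, A)}\chi(x)$ by (\ref{eq:b-val}). Thus for every $A \in \wh^*$ we have
\begin{equation} \label{eq:eta-rec}
\sum_\beta \dim(U^-_\beta)\, q^{\beta^2}x^\beta y^\beta\,\tilde\eta(A - \beta) = \chi(x).
\end{equation}
This system has at most one bounded solution, since $|x^\beta| \leq \eps^2$ for $\beta > 0$.

Define $\eta_*(A) := \chi(x)\cH[\chi(\xi)^{-1}]$, which depends on $A$ through $y$. Replacing $A$ by $A - \beta$ multiplies $y^\gamma$ by $q^{2(\beta, \gamma)}$. Hence
\[
q^{\beta^2}x^\beta y^\beta\,\eta_*(A - \beta) = \chi(x)\cH[\chi(\xi)^{-1}\xi^\beta].
\]
It follows that $\eta_*$ is a bounded solution of (\ref{eq:eta-rec}), so $\tilde\eta = \eta_*$. Substituting the last display into (\ref{eq:hopf-sum}) completes the proof.
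\end{proof}

\subsection{A second trace}

Let $\varphi \in V[0]^*$. The module $V \otimes M_\Lambda$ is free over $U^-$ on $V \otimes 1$. There is therefore a unique functional $\ell$ on it, supported in weight $\Lambda$, with $\ell(v \otimes 1) = \varphi(v)$ and $\ell \circ \Delta(F_i) = 0$. These relations show that for $u \otimes w \in B_\beta$ we have
\begin{equation} \label{eq:ell}
\ell(w \otimes u) = q^{-(\beta, \Lambda)}\varphi(u^\natural w),
\end{equation}
where $u^\natural \in U^-_\beta$ is independent of $\lambda$ and $\varphi$. Since $M_\Lambda$ is irreducible, there is a unique intertwiner $\Upsilon: V \otimes M_\Lambda \to M_\Lambda$ with $1^* \circ \Upsilon = \ell$.

\begin{lemma} \label{lem:second}
For $v \in V[0]$, we have $\Tr|_{M_\Lambda}\Big(\Upsilon(v \otimes \cdot\,)\,\xi^\dep\Big) = \chi(\xi)\,\varphi(g(x, \xi)v)$.
\end{lemma}
\begin{proof}
Identify $U^+_\beta \otimes \KK$ with $M_\Lambda[\Lambda - \beta]^*$ by $e \mapsto 1^* \circ e$. For $w \in V[\beta]$, let $\ell_w \in U^+_\beta \otimes \KK$ correspond to $\ell(w \otimes \cdot\,)$.

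For $w \in V[\beta + \alpha_i]$ and $u \in U^-_\beta$, the relation $\ell \circ \Delta(F_i) = 0$ and (\ref{eq:comm2}) give
\[
q^{-(\alpha_i, \Lambda - \beta)}\langle u, \ell_{F_iw}\rangle - q^{(\alpha_i, \Lambda - \beta)}\langle uF_i, \ell_w\rangle + q^{-(\alpha_i, \Lambda)}\langle F_iu, \ell_w\rangle = 0.
\]
Define $\psi(u \otimes w) := q^{-\beta^2}\langle u, \ell_w\rangle$ on $B_\beta$. Since $q^{-2(\alpha_i, \Lambda)} = q^{\alpha_i^2}x_i$, the last display says that $\psi(bF_i) = x_i\psi(\bDelta(F_i)b)$. Lemma \ref{lem:func} gives $\psi = \varphi \circ \bar{T}_x$.

The transpose of $\Upsilon(v \otimes \cdot\,)$ is the operator $e \mapsto \ell_{e^{(1)}v}\,e^{(2)}$ on $U^+$. For $h \in U^+_\beta$, define
\[
\tau(h) := \Tr|_{U^+}\Big(e \mapsto \xi^{\wt e}\,e^{(1)}v \otimes he^{(2)}\Big) \in V[\beta][[\xi]].
\]
The trace we want is $\sum_w\langle w^*, \tau(\ell_w)\rangle$, where $w$ runs over bases of all the $V[\beta]$ and $w^*$ over the dual bases.

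We have $\tau(1) = \chi(\xi)v$, and cyclicity of the trace gives $\tau(h) = \xi^\beta h^{(1)}\tau(h^{(2)})$. These conditions determine $\tau$. Comparing with Lemma \ref{lem:sing} at $y = \xi$, we find that $\tau(h) = \chi(\xi)\xi^\beta\,\bj[h]$. The trace is therefore
\[
\chi(\xi)\,\psi(\bar\bj(\xi)) = \chi(\xi)\,\varphi(g(x, \xi)v). \qedhere
\]
\end{proof}

\subsection{Proof of the heat equation}

Let $\mu$ be generic, and consider the endomorphism
\[
Z := (1 \otimes \Upsilon)(\Phi^v \otimes 1)
\]
of $M_A \otimes M_\Lambda$. It involves only finite sums on each vector. By (\ref{eq:ell}), the map $(1 \otimes 1^*)Z = (1 \otimes \ell)(\Phi^v \otimes 1)$ is bounded.

We compute the graded trace of $Z$ from the isotypic decomposition, and also one tensor factor at a time. By Lemma \ref{lem:second}, this gives
\[
\chi(\xi)\sum_\beta\Tr(Z_\beta)\xi^\beta = \Tr\Big(Z(\xi^\dep \otimes \xi^\dep)\Big) = \chi(\xi)^2\varphi\Big(g(x, \xi)f(\xi, y)v\Big).
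\]
By Proposition \ref{prop:hopf}, we obtain
\begin{equation} \label{eq:way1}
\langle 1^*, \ptr_{M_A}(Z\cB)1\rangle = q^{2(\rho, A)}\chi(x)\,\varphi\Big(\cH[g(x, \xi)f(\xi, y)]v\Big).
\end{equation}

We now compute the left side directly. For $h \in K_{-\beta}U^+_\beta$, put $I(h) := x^{-\beta}\Tr|_{M_A}(\Phi^vh\,x^\dep)$. This is a power series in $x$, because $h$ kills every weight space whose depth is not at least $\beta$. By (\ref{eq:b-val}) and (\ref{eq:ell}), we have
\begin{equation} \label{eq:way2}
\langle 1^*, \ptr_{M_A}(Z\cB)1\rangle = q^{2(\rho, A)}\sum_a x^{\beta_a}\varphi\Big(\tilde{u}_a^\natural\, I(K_{-\beta_a}\tilde{e}_a)\Big).
\end{equation}

The first factors of $\Delta(h)$ lie in the spaces $K_{-\gamma}U^+_\gamma$ with $\gamma \leq \beta$, and the term with $\gamma = \beta$ is $h \otimes K_{-\beta}$. The relation $\Phi^vh = \Delta(h)\Phi^v$ and cyclicity of the trace give
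\[
(x^\beta - q^{-\beta^2})I(h) = \sum_{\wt h^{(1)} < \beta}h^{(2)}I(h^{(1)}) \qquad \text{ for $\beta > 0$}.
\]
By induction, $I(h)$ is obtained from $I(1) = \chi(x)f(x, y)v$ by applying a matrix over $\CC[[x]]$ which is independent of $\mu$.

Comparing (\ref{eq:way1}) and (\ref{eq:way2}), we find a matrix $P(x) \in \End(V[0])[[x]]$, independent of $\mu$, such that
\[
P(x)f(x, y) = \cH[g(x, \xi)f(\xi, y)].
\]
The coefficient of each monomial in $x$ on either side is a rational function of $y$ which is regular at $y = 0$. The identity therefore holds for power series in $x$ and $y$. Setting $y = 0$ gives $P(x)\cQ(x) = g(x, 0)f(0, 0) = 1$. Multiplying by $\cQ(x)$ proves Theorem \ref{thm:heat}. \qed

\section{Meromorphic continuation} \label{sec:mero}

In this section we assume that $|q| < 1$. We rewrite the heat equation as an integral and iterate it to prove Theorem \ref{thm:mero}.

\subsection{The integral form of the heat equation}

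The theta function
\[
\theta(w) := \sum_{\tau \in \bar{L}} q^{\tau^2}w^\tau
\]
is holomorphic on $(\CC^\times)^r$. We regard $\xi_1, \ldots, \xi_r$ as independent variables and determine $\xi_0$ by $\xi^\delta = ps$. Let $\mathbb{T}$ be the torus $|\xi_1| = \cdots = |\xi_r| = \epsilon$, with normalized Haar measure $d\xi$.

Take $\epsilon$ small, and then take $x$ and $y$ small. By Section \ref{sec:conv}, the series $g(x, \xi)\cQ(\xi)g(\xi, y)$ converges absolutely on $\mathbb{T}$. Since $\beta^2 = \bar\beta^2$, we have
\[
\int_{\mathbb{T}}\xi^\beta\,\theta(xy/\xi)\,d\xi = q^{\beta^2}x^\beta y^\beta.
\]
Theorem \ref{thm:heat} and Proposition \ref{prop:fact} therefore give
\begin{equation} \label{eq:int-heat}
g(x, y) = \int_{\mathbb{T}}g(x, \xi)\,\cQ(\xi)\,g(\xi, y)\,\theta(xy/\xi)\,d\xi.
\end{equation}

\subsection{Integrals with binomial poles}

\begin{lemma} \label{lem:torus}
Let $\mathcal{D}$ be a connected complex manifold, and let $H$ be holomorphic on $(\CC^\times)^r \times \mathcal{D}$. Let $\tau_1, \tau_2, \ldots$ lie in a finite subset of $\ZZ^r$. Let $c_1, c_2, \ldots$ be holomorphic functions on $\mathcal{D}$ such that $\sum_j|c_j|$ converges locally uniformly. Suppose that $|c_j\xi^{\tau_j}| < 1$ on $\mathbb{T} \times \mathcal{D}'$ for all $j$, where $\mathcal{D}' \subset \mathcal{D}$ is open and non-empty. Then
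\[
\mathcal{N} \cdot \int_{\mathbb{T}}\frac{H\,d\xi}{\prod_j(1 - c_j\xi^{\tau_j})}
\]
extends holomorphically from a non-empty open subset of $\mathcal{D}'$ to $\mathcal{D}$.

Here $\mathcal{N}$ is a locally uniformly convergent product which depends only on the $c_j$ and $\tau_j$. Its factors have the form $1 - \prod_jc_j^{n_j}$, where the $n_j \geq 0$ are not all zero and $\sum_jn_j\tau_j = 0$.
\end{lemma}
\begin{proof}
First let $r = 1$. The factors with $\tau_j = 0$ may be included in $\mathcal{N}$. Write the product of the others as $\mathsf{P}^-\mathsf{P}^+$, where
\[
\mathsf{P}^- = \prod_i(1 - a_i\xi^{-m_i}), \qquad \mathsf{P}^+ = \prod_j(1 - b_j\xi^{n_j}), \qquad m_i, n_j > 0.
\]
We claim that $\mathcal{N}_1 := \prod_{i, j}(1 - a_i^{n_j}b_j^{m_i})$ clears the remaining poles. It suffices to prove this on each connected, relatively compact, open set $\mathcal{D}_1$ in an exhaustion of $\mathcal{D}$.

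Choose $R > \max(\epsilon, \epsilon^{-1})$ so large that $|a_i|R^{-m_i} < 1/2$ and $|b_j|R^{-n_j} < 1/2$ on $\mathcal{D}_1$ for all $i, j$. Next choose finite sets $I$ and $J$ such that $|a_i|R^{m_i} < 1/2$ for $i \notin I$ and $|b_j|R^{n_j} < 1/2$ for $j \notin J$. Factor $\mathsf{P}^\pm = \mathsf{P}^\pm_0\mathsf{P}^\pm_1$, where $\mathsf{P}^-_0$ and $\mathsf{P}^+_0$ are the products over $I$ and $J$.

In the ring $\CC[a_i, b_j, \xi^{\pm 1}]$, the element $1 - a_i^{n_j}b_j^{m_i}$ lies in the ideal generated by $1 - a_i\xi^{-m_i}$ and $1 - b_j\xi^{n_j}$. The product $\mathcal{N}_0$ of these elements over $I \times J$ therefore has the form $X\mathsf{P}^-_0 + Y\mathsf{P}^+_0$, with $X$ and $Y$ in this ring. Thus
\[
\frac{\mathcal{N}_0H}{\mathsf{P}^-\mathsf{P}^+} = \frac{XH}{\mathsf{P}^-_1\mathsf{P}^+} + \frac{YH}{\mathsf{P}^-\mathsf{P}^+_1}.
\]
For parameters in $\mathcal{D}' \cap \mathcal{D}_1$, we may move the contour to $|\xi| = R^{-1}$ in the first term and to $|\xi| = R$ in the second without crossing poles. On the new contours, both terms are holomorphic on all of $\mathcal{D}_1$. Since $\mathcal{N}_1/\mathcal{N}_0$ is holomorphic, the claim follows.

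For $r > 1$, apply the claim to the integral over $\xi_r$, with parameter space $(\CC^\times)^{r-1} \times \mathcal{D}$. The remaining integrand is a holomorphic function divided by $\mathcal{N}_1$ and by the original factors which do not involve $\xi_r$. Each monomial in $\mathcal{N}_1$ is a product of powers of two of the $c_j\xi^{\tau_j}$, so it has modulus less than $1$ on the torus. The exponents of these monomials lie in a finite set, and their coefficients are locally uniformly summable. We conclude by induction on $r$.
\end{proof}

We will apply the lemma to the denominator $D^+(\xi)^2D^-(\xi)$, whose factors are
\[
1 - q^{\pm\beta^2}(ps)^{\deg\beta}\xi^{\bar\beta}, \qquad \beta \in \Gamma.
\]
If a non-empty sum of elements of $\Gamma$ has zero finite part, then it is a positive multiple of $\delta$. Hence $\mathcal{N} = \mathcal{N}(ps)$, where $\mathcal{N}(w)$ is a product of factors $1 - q^cw^m$ with $m \geq 1$ which converges for $|w| < 1$. Define
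\begin{equation} \label{eq:nu}
\nu(w, z) := \mathcal{N}(w)\,\nu_0(w, z).
\end{equation}

\subsection{Proof of Theorem \ref{thm:mero}}

The claim about $\cQ$ is Corollary \ref{corr:q}. By Section \ref{sec:norm}, it remains to prove the claim about $g$. Fix $Z$ and $C$ as in Proposition \ref{prop:g-conv}. Define subsets of $\{0 < |p|, |s| < 1\}$ by
\[
\mathcal{O}_0 := \{\log|p|\log|s| > C\}, \qquad \mathcal{O}_{m+1} := \{(p, s) \mid (p, ps) \in \mathcal{O}_m \text{ and } (ps, s) \in \mathcal{O}_m\}.
\]
Membership in $\mathcal{O}_m$ depends only on $|p|$ and $|s|$, and it is preserved when they decrease. The sets $\mathcal{O}_m$ are therefore connected and increasing.

They also exhaust the punctured bidisc. Indeed, let $\varrho := \max(|p|, |s|)$. After $m$ of the substitutions $(p, s) \mapsto (p, ps)$ or $(p, s) \mapsto (ps, s)$, one entry has modulus at most $\varrho^{m+1}$ and the other at most $\varrho$. Hence $(p, s) \in \mathcal{O}_m$ as soon as $(m + 1)(\log\varrho)^2 > C$.

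Suppressing $z$, define $\Pi_0 := 1$ and
\[
\Pi_{m+1}(p, s) := \Pi_m(p, ps)\,\nu(ps)\,\Pi_m(ps, s).
\]
We claim that $\Pi_m(p, s)D^+(x)D^+(y)g(x, y)$ extends holomorphically to
\[
\mathcal{D}_m := \{(x, y, z) \in \cX \times \cX \times Z \mid (p, s) \in \mathcal{O}_m\}.
\]
For $m = 0$, this is Proposition \ref{prop:g-conv}. Assume the claim for $m$, and put
\begin{multline*}
H := \Big(\Pi_m(p, ps)D^+(x)D^+(\xi)g(x, \xi)\Big)\Big(\nu_0(ps)D^-(\xi)\cQ(\xi)\Big)\\ \cdot \Big(\Pi_m(ps, s)D^+(\xi)D^+(y)g(\xi, y)\Big)\,\theta(xy/\xi).
\end{multline*}
By the inductive hypothesis and Corollary \ref{corr:q}, the function $H$ is holomorphic on $(\CC^\times)^r \times \mathcal{D}_{m+1}$. For small $x$ and $y$, equation (\ref{eq:int-heat}) reads
\[
\Pi_{m+1}(p, s)D^+(x)D^+(y)g(x, y) = \mathcal{N}(ps)\int_{\mathbb{T}}\frac{H\,d\xi}{D^+(\xi)^2D^-(\xi)}.
\]
Lemma \ref{lem:torus} extends the right side to $\mathcal{D}_{m+1}$, which completes the induction.

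The recursion for $\Pi_m$ is the Stern-Brocot construction of the positive rationals. Thus $\Pi_m$ is a product of factors $\nu(p^as^b)$ over distinct pairs of coprime positive integers $(a, b)$. The product over all such pairs converges locally uniformly because $\nu(0, z) = 1$, and its quotient by $\Pi_m$ is holomorphic. Since $m$ and $Z$ are arbitrary, the theorem follows. \qed

\subsection{The exchange and cyclic relations}

The derivation of the dual $q$-KZB equation in \cite[Section 9]{Sun2} uses two properties of the trace. We finish by showing that both hold for the meromorphic functions.

Let $\Psi^{v_1, \ldots, v_n}(z_1, \ldots, z_n; \lambda, \mu)$ be the trace of $\Phi^{v_1}(z_1)\cdots\Phi^{v_n}(z_n)q^{2\lambda}$ on $M_{\mu - \rho}$, where $d$ acts by $0$ on highest weight vectors as in \cite{Sun2}. Let $\bar\lambda$ be the finite part of $\lambda$. Let $\check{R}: V \to V'$ be the intertwiner given by the $\cR$-matrix which exchanges two adjacent factors of $V$.

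\begin{corr} \label{corr:kzb}
For $|q| < 1$, we have the identities of meromorphic functions $\check{R}f^V = f^{V'}\check{R}$ and
\[
\Psi^{v_1, \ldots, v_n}(z_1, \ldots, z_n; \lambda, \mu) = q^{-2\bar\lambda}_{V_1}\,\Psi^{v_2, \ldots, v_n, v_1}(z_2, \ldots, z_n, pz_1; \lambda, \mu + \wt v_1).
\]
\end{corr}
\begin{proof}
The first identity holds coefficientwise wherever $\check{R}$ is regular, because $(1 \otimes \check{R})\Phi^v = \Phi^{\check{R}v}$.

By cyclicity of the trace, the second holds as an identity of series in $x_1, \ldots, x_r$ and the variables $z_2/z_1, \ldots, z_n/z_{n-1}, pz_1/z_n$. It suffices to show that both sides converge on a common open set. Up to a monomial prefactor, each side is the product of $\chi(x)$, a function $f$, and a fusion operator.

Fix a generic $\mu$ with $y$ small. The fusion operators converge when the listed ratios are small, by \cite{FR}; see \cite[Section 4.2]{Sun2}. By Theorem \ref{thm:mero}, (\ref{eq:e-def}), and (\ref{eq:nu}), the function $f$ is holomorphic on the Reinhardt domain where all $x_i$ and all $pz_j/z_i$ are small. Its series therefore converges there.

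On both sides, these conditions hold when first $x_1, \ldots, x_r$ and then the listed ratios are sufficiently small.
\end{proof}

\end{document}
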